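\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\revA}{\mathsf{rev}_{\mathsf{A}}}
\newcommand{\revB}{\mathsf{rev}_{\mathsf{B}}}
\newcommand{\uab}{\mathsf{util}_{\mathtt{AB}}}
\newcommand{\uba}{\mathsf{util}_{\mathtt{BA}}}
\newcommand{\fp}{\mathsf{FP}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A Short Proof of the Revenue Guarantee \\ for Competing Sellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sellers offer the same good to one buyer, who may visit them in either order. Alice commits to a mechanism, and Bob answers with a mechanism of his own. Lucier and Saxena proved that a single lottery earns Alice a quarter of the monopoly revenue whenever the value distribution is regular or has decreasing marginal revenue.

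We give a short proof of their theorem. We write Bob's menu as an integral of marginal prices, bound the revenue of each marginal price by what it would earn a monopolist, and apply Jensen's inequality. The resulting bound also recovers their lemma that Bob has a posted-price best response, and it gives Alice a $4/27$ fraction of the monopoly revenue without either regularity condition.
\end{abstract}

\section{Introduction}

A seller who posts a price can be undercut by any rival with the same good. A seller who offers a lottery is in a better position. Some of her customers leave empty-handed, and the rival may prefer charging these customers a high price to fighting for the whole market. Lucier and Saxena~\cite{LS25} turned this idea into a constant-factor revenue guarantee. The calculation is quick if the rival must post a price, and nearly all of their proof is devoted to the rival's other mechanisms. Is there a direct reason that those mechanisms do not help him?

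\paragraph{Model}
Alice and Bob each hold a copy of a good. The buyer wants one copy, and his value is drawn from a known distribution $D$. Alice announces a menu of lotteries, and then Bob announces one. The buyer purchases a lottery from the seller of his choice, and may try the other seller if he loses. The benchmark is the revenue $R$ that a monopolist could earn from $D$.

\paragraph{Results}
We give a new proof of the main theorem of~\cite{LS25}.

\begin{theorem}[Lucier and Saxena]
\label{thm:informal}
If $D$ is regular or has decreasing marginal revenue (DMR), then Alice can commit to a single lottery that earns her at least $R/4$ against a best response of Bob.
\end{theorem}

We prove the whole of their formal statement, including the guarantee of $R/2$ for Bob and the clause covering all of his best responses (Theorem~\ref{thm:formal}). The proof rests on one inequality.

\begin{lemma}[Key Lemma]
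\label{lem:informal}
Let $D$ be regular or DMR. Suppose Alice sells a winning probability $z\in(0,1)$ at a price of $p$ per unit of probability, where $p$ is below the monopoly price. Let $c$ be the largest probability that Bob sells for at most $p$ per unit. Then Bob earns at most
\[
c\cdot p\Pr[v\ge p]+(1-c)\cdot(1-z)R .
\]
\end{lemma}

\paragraph{Proof Techniques}
Think of Bob as selling probability in small increments, each at its own marginal price. The buyer never takes an increment priced above his value, so no increment earns more than it would in a monopoly. The first $c$ units have average price at most $p$. By concavity of the revenue curve, they earn on average no more than the price $p$ does. A buyer who wants more than $c$ units finds Alice cheaper and tries her first. He reaches Bob with probability $1-z$, so the remaining increments earn at most $(1-z)R$ per unit. Adding the two parts gives the lemma.

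The proof in~\cite{LS25} splits the buyer's \emph{types} at a threshold that depends on Bob's menu. It builds an auxiliary distribution from that threshold, transforms Bob's menu into a ``bottom proper'' one with the same threshold, and compares virtual welfare under the auxiliary distribution. Seven lemmas on buyer behavior support these steps. We split Bob's \emph{menu} instead, and use only a necessary condition for an increment to be sold. We therefore never have to work out which type buys what from a general menu. The threshold type, the auxiliary distribution, the transformation and the virtual welfare identity all drop out.

\subsection{Related Literature}

The model, the theorem and Alice's lottery are due to Lucier and Saxena~\cite{LS25}. So is the observation that the buyer starts with the seller whose price per unit is lower (their Lemma~B.4), and so is the idea of bounding Bob's revenue by a convex combination of two posted-price revenues (their Lemma~3.7). Our contribution is the direct derivation of such a bound for every menu. They also show that the factor $4$ is tight for single lotteries. Babaioff, Grofman, Lucier and Saxena~\cite{BGLS26} later found Alice's exact optimum when the buyer's values are fixed and publicly known, allowing the two goods to differ. That setting does not cover the private values considered here.

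Our tools come from monopoly pricing. Treating each increment as a separate market is the demand-profile method of nonlinear pricing~\cite{Wil93}, and it is a familiar way to see that a monopolist with one good needs no lotteries~\cite{Mye81,RZ83}. It is also known that the revenue curve of a regular distribution is concave in the price up to the monopoly price. This is part of the ``half-concavity'' of Singla and Wang~\cite{SW24}; see also~\cite{TWZ26}. We include a proof, using a case distinction that also appears in~\cite[Lemma~3.8]{LS25}.

\subsection{Roadmap}

Section~\ref{sec:prelim} sets up the model and proves the concavity fact. Section~\ref{sec:stackelberg} derives the theorem from the key lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:more} records two further consequences that the main proof does not need. Section~\ref{sec:conclusion} lists open problems.

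\section{Model and Preliminaries}
\label{sec:prelim}

We work in the model of~\cite{LS25}. The buyer's value $v\ge0$ has distribution $D$, with CDF $F$ and density $f$. The revenue curve $\Gamma(q)=q(1-F(q))=q\Pr[v\ge q]$ is continuous, and it is assumed to attain its maximum $R>0$. We fix a maximizer $v^*$ and call it the monopoly price.

\paragraph{Mechanisms and Pricing Functions.}
A mechanism is described by a \emph{pricing function} $B\colon[0,\bar x]\to\mathbb{R}_{\ge0}$, where $\bar x\le1$. A buyer who picks the option $x$ pays $B(x)$ and wins with probability $x$. The function is continuous, convex and non-decreasing, and $B(0)=0$.\footnote{This is the usual taxation principle. All parties are risk neutral and the buyer finishes one mechanism before entering the other, so a message matters only through its winning probability and expected payment. These pairs form a compact set containing $(0,0)$. By randomizing, the buyer can reach its convex hull, and $B$ is the lower boundary of that hull.} Its right derivative $b$, the \emph{marginal price}, is therefore non-negative and non-decreasing on $[0,\bar x)$, and
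\[
B(x)=\int_0^x b(t)\dt .
\]
The \emph{single lottery} with probability $z$ and price $p$ charges $pz$ for a probability $z$ of winning. Its pricing function is $x\mapsto px$ on $[0,z]$, where the intermediate options amount to accepting the lottery at random. The \emph{fixed-price} mechanism $\fp_q$ is $x\mapsto qx$ on $[0,1]$.

\paragraph{Timing and Equilibrium.}
Alice chooses $A$, and then Bob chooses $B$. The buyer, who knows $v$, $A$ and $B$, picks an option from either seller. If he does not win, he picks an option from the other. He maximizes $v$ times his probability of getting the good, minus his expected payments. Ties go to the larger allocation from Bob and then to the larger allocation from Alice, although only Corollary~\ref{cor:posted} uses this rule.

We write $\revA(A,B)$ and $\revB(A,B)$ for the sellers' expected revenues. A \emph{best response} to $A$ maximizes $\revB(A,\cdot)$ over all mechanisms. In a \emph{Stackelberg equilibrium}, Bob best-responds to every mechanism, and Alice maximizes her revenue given his responses.

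\paragraph{Monopolist Revenue and Virtual Values.}
Where $F(v)<1$, the virtual value is $\varphi(v)=v-(1-F(v))/f(v)$, read as $-\infty$ if $f(v)=0$. We call $D$ \emph{regular} if $\varphi(v)$ is non-decreasing on this range, and \emph{DMR} if $vf(v)-(1-F(v))$ is. These conditions enter only through the next fact.

\begin{proposition}
\label{prop:concave}
If $D$ is regular or DMR, then $G(q)=\Gamma(\min(q,v^*))$ is concave and non-decreasing, and $G\ge\Gamma$.
\end{proposition}

\begin{proof}
As $v^*$ maximizes $\Gamma$, it is enough to show that $\Gamma$ is concave on $[0,v^*]$. There $\Gamma$ is the integral of $g(v)=1-F(v)-vf(v)$, so we show that $g$ is non-increasing on $(0,v^*)$. For DMR distributions this is the definition.

Let $D$ be regular, and note that $g=-\varphi f$ wherever $\varphi$ is finite. We have $\varphi(u)\le0$ for $u<v^*$, since otherwise $g<0$ on $(u,v^*)$ and $\Gamma(u)>R$. Now take $u<v<v^*$. If $f(u)\le f(v)$, then $g(u)\ge g(v)$ term by term. If $f(u)>f(v)$, multiply this inequality by $-\varphi(u)\ge-\varphi(v)\ge0$ to get $g(u)\ge g(v)$ again.
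\end{proof}

\section{The Stackelberg Setting}
\label{sec:stackelberg}

The following is Theorem~3.1 of~\cite{LS25}, with its last clause made quantitative.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]
\label{thm:formal}
Let $D$ be regular or DMR, and let $p^*$ be the smallest price with $\Gamma(p^*)=R/2$. Write $A_p$ for the single lottery with probability $1/2$ and price $p$. Then $B=\fp_{v^*}$ is a best response to $A_{p^*}$, and
\[
\revA(A_{p^*},B)\ge R/4 \qquad\text{and}\qquad \revB(A_{p^*},B)\ge R/2 .
\]
Moreover, for $0\le p<p^*$, Bob has a best response to $A_p$, and \emph{every} best response $B$ satisfies $\revA(A_p,B)\ge\Gamma(p)/2$ and $\revB(A_p,B)\ge R/2$. The bound $\Gamma(p)/2$ tends to $R/4$ as $p\uparrow p^*$.
\end{theorem}

Since Alice is free to choose any $A_p$, every Stackelberg equilibrium gives her at least $R/4$.\footnote{The introduction of~\cite{LS25} words the result as the existence of an equilibrium with this revenue, and Theorem~\ref{thm:formal} is their formalization of it. Neither their proof nor ours addresses whether the sellers' optima are attained when Alice ranges over all mechanisms.} We state the key lemma for an arbitrary distribution, together with two easy revenue calculations.

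\begin{lemma}[Formal version of Lemma~\ref{lem:informal}]
\label{lem:key}
Let $A$ be a single lottery with probability $z\in(0,1)$ and price $p\ge0$. Let $G\ge\Gamma$ be concave and non-decreasing on $[0,\infty)$. For a mechanism $B$ of Bob, put $c=\max\{x: B(x)\le px\}$. Then:
\begin{enumerate}
\item[(a)] $\revB(A,B)\le c\cdot G(p)+(1-c)(1-z)R$.
\item[(b)] If $c=0$, then $\revA(A,B)\ge z\,\Gamma(p)$.
\item[(c)] If $p<v^*$ and $B=\fp_{v^*}$, then $c=0$ and $\revB(A,B)\ge(1-z)R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formal} assuming Lemma~\ref{lem:key}]
Since $\Gamma$ is continuous and $\Gamma(0)=0$, the price $p^*$ exists, $p^*<v^*$, and $\Gamma(p)<R/2$ for $p<p^*$. Fix $p\le p^*$ and apply the lemma with $z=1/2$ and the function $G$ of Proposition~\ref{prop:concave}. By~(a), every $B$ satisfies
\[
\revB(A_p,B)\le c\cdot\Gamma(p)+(1-c)\cdot R/2\le R/2 .
\]
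By~(c), $\fp_{v^*}$ earns $R/2$, so it is a best response, and it has $c=0$. If $p<p^*$, the second inequality is strict unless $c=0$, so every best response has $c=0$. In both cases (b) gives Alice at least $\Gamma(p)/2$. This quantity is continuous in $p$ and equals $R/4$ at $p^*$.
\end{proof}

\subsection{Bounding Bob's Revenue: Lemma~\ref{lem:key}}
\label{sec:key}

A buyer with value $v$ who plans to take the option $x$ from Bob has two ways to proceed. He can start with Bob and, if he loses, accept Alice's lottery when it is worthwhile. Or he can accept Alice's lottery first and go to Bob if he loses.\footnote{Declining Alice's lottery before visiting Bob is the same as declining it afterwards. Our arguments apply to every optimal plan, and hence also to a buyer who randomizes among optimal plans.} His utilities are, respectively,
\begin{align*}
\uba(x)&=xv-B(x)+(1-x)\,z\max(v-p,0),\\
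\uab(x)&=z(v-p)+(1-z)\bigl(xv-B(x)\bigr).
\end{align*}
Subtracting gives
\begin{equation}
\label{eq:order}
\uab(x)-\uba(x)=z\bigl(B(x)-px\bigr)\qquad\text{for } v\ge p .
\end{equation}

\begin{observation}
\label{obs:buyer}
Suppose an optimal plan for value $v$ takes the option $x$ from Bob.
\begin{enumerate}
\item[(i)] We have $b(t)\le v$ for all $t<x$.
\item[(ii)] If $x>c$, the plan accepts Alice's lottery first.
\end{enumerate}
\end{observation}

\begin{proof}
If $b(t)>v$ for some $t<x$, then $B(x)-B(t)>v(x-t)$ by convexity. Replacing $x$ by $t$ then strictly increases both utilities, which proves~(i). If $x>c$, the definition of $c$ and part~(i) give $px<B(x)\le vx$. Thus $v>p$ and the difference in~\eqref{eq:order} is positive, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(a) A buyer who takes $x\le c$ pays Bob at most $B(x)=\int_0^x b(t)\dt$. By~(ii), a buyer who takes $x>c$ pays this amount only with probability $1-z$. By~(i), in either case, the expected payment to Bob from a buyer with value $v$ is at most
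\[
\int_0^c b(t)\,\mathbf{1}[v\ge b(t)]\dt+(1-z)\int_c^{\bar x} b(t)\,\mathbf{1}[v\ge b(t)]\dt .
\]
The integrands are non-negative, so we may take the expectation over $v$ inside:
\[
\revB(A,B)\le\int_0^c\Gamma(b(t))\dt+(1-z)\int_c^{\bar x}\Gamma(b(t))\dt .
\]
The second term is at most $(1-z)(1-c)R$. The first vanishes if $c=0$. Otherwise, Jensen's inequality and $B(c)\le pc$ give
\[
\int_0^c\Gamma(b(t))\dt\le\int_0^c G(b(t))\dt\le c\cdot G\!\left(\frac{B(c)}{c}\right)\le c\cdot G(p).
\]

(b) Let $v>p$. If the buyer takes $x>0=c$, he accepts Alice's lottery first, by~(ii). If he takes $x=0$, he cannot win from Bob, so he accepts her lottery in either order. Hence Alice earns at least $pz\Pr[v>p]=z\,\Gamma(p)$.

(c) Here $B(x)=v^*x>px$ for all $x>0$, so $c=0$. Let $v>v^*$. Then $\uab\ge\uba$ by~\eqref{eq:order}, and $\uab$ is strictly increasing in $x$, so the buyer takes $x=1$. Hence Bob earns at least $(1-z)v^*\Pr[v>v^*]=(1-z)R$.
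\end{proof}

This completes the proof of Theorem~\ref{thm:formal}.

\subsection{Two Further Consequences of Lemma~\ref{lem:key}}
\label{sec:more}

We first recover the structural result of Lucier and Saxena~\cite[Lemma~1.2]{LS25}.

\begin{corollary}
\label{cor:posted}
If $D$ is regular or DMR, then Bob has a fixed-price best response to every single lottery.
\end{corollary}

\begin{proof}
Let the lottery have probability $z$ and price $p$, and take $G$ from Proposition~\ref{prop:concave}. Suppose Bob posts $q=\min(p,v^*)$. Both sellers then charge at least $q$ per unit, so a buyer with $v\ge q$ can do no better than to buy outright from Bob, and the tie-breaking rule has him do so. Thus $\fp_q$ earns $\Gamma(q)=G(p)$. By~(a), no mechanism earns more than $\max(G(p),(1-z)R)$. If $\fp_q$ falls short of this maximum, then $p<v^*$, and $\fp_{v^*}$ attains it by~(c).\footnote{Parts (a) and (c) also hold for $z\in\{0,1\}$, where (c) is immediate. For $z=0$, the proof of (a) does not need~(ii). For $z=1$, a buyer who accepts Alice's offer first never reaches Bob; record his option as $x=0$, and Observation~\ref{obs:buyer} remains true.}
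\end{proof}

A different choice of $G$ gives a guarantee with no regularity condition.

\begin{corollary}
\label{cor:general}
For every $D$ as in Section~\ref{sec:prelim}, there is a single lottery to which $\fp_{v^*}$ is a best response, and which earns Alice at least $4R/27$ against that response.
\end{corollary}

\begin{proof}
Let $p\in(0,v^*)$ be the smallest price with $\Gamma(p)=R/3$, and put
\[
z=\frac49,\qquad G(q)=\frac R3+\frac{2R}{9}\cdot\frac qp .
\]
We have $\Gamma(q)\le R/3$ on $[0,p]$, $\Gamma(q)\le q(1-F(p))=Rq/(3p)$ on $[p,3p]$, and $\Gamma(q)\le R$ on $[3p,\infty)$. Each bound is at most $G(q)$ on its interval, so Lemma~\ref{lem:key} applies. Since $G(p)=5R/9=(1-z)R$, parts (a) and (c) show that $\fp_{v^*}$ is a best response. By~(b), Alice earns at least $z\,\Gamma(p)=4R/27$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

Against a single lottery, Bob's revenue can be bounded one increment at a time, and competition enters only through the point $c$ beyond which his menu is more expensive per unit than Alice's. If Alice offers several lotteries, the corresponding point can depend on which of them the buyer selects. Extending the argument to such menus would be a step toward the question, raised in~\cite{LS25}, of the best constant that Alice can guarantee. We also do not know whether the constant $4/27$ for general distributions can be raised to $1/4$.

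\end{document}
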